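\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\title{On the game chromatic number of regular graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players alternately extend a proper partial $k$-coloring of a graph $G$. The first wants to complete the coloring and the second wants to prevent this. The least $k$ for which the first player can succeed is the game chromatic number $\chi_g(G)$. For a random $d$-regular graph it has order $d/\ln d$. We show that polynomial growth does not require randomness: for large $d$, every $d$-regular graph without $4$-cycles has $\chi_g\geq d^{0.39}$, and every bipartite one has $\chi_g\geq d^{0.72}$. The latter bound also holds for the $d$-dimensional hypercube. We also show that random graphs are far from extremal: there are $d$-regular graphs of arbitrarily large girth with $\chi_g\leq d^{1/2+o(1)}$.
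\end{abstract}

\section{Introduction}
The coloring game is played on a finite graph $G=(V,E)$ with the palette $[k]=\{1,\ldots,k\}$. A(lice) and B(ob) move alternately, starting with A. A color is {\em legal} at an uncolored vertex if no neighbor of the vertex has that color, and a move gives a legal color to an uncolored vertex. B wins as soon as some uncolored vertex has no legal color. Otherwise the coloring is completed and A wins. The smallest $k$ for which A can force a win is the {\em game chromatic number} $\chi_g(G)$. It lies between $\chi(G)$ and $\Delta(G)+1$. The game is due to Brams (see Gardner \cite{Ga}) and to Bodlaender \cite{Bod}, and its history is told in \cite{BGKZ}.

Bohman, Frieze and Sudakov \cite{BFS} were the first to study the game on random graphs. They found the order of $\chi_g(G_{n,p})$ when $np$ is at least a large power of $\ln n$, and they proved bounds for random bipartite graphs that differ by a factor $O(\ln n)$. Keusch and Steger \cite{KS} found the asymptotic value for dense random graphs. For the random $d$-regular graph $G_{n,d}$, Frieze, Haber and Lavrov \cite{FHL} obtained the following.

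\begin{theorem}[\cite{FHL}]\label{th1}
There are constants $c_1,c_2>0$ such that for every sufficiently large fixed $d$, w.h.p.\footnote{That is, with probability tending to one as the number of vertices tends to infinity.}
$$\frac{c_1d}{\ln d}\leq\chi_g(G_{n,d})\leq\frac{c_2d}{\ln d}.$$
\end{theorem}

The lower bounds in these papers come from union bounds over the possible color classes, and so they depend on the randomness of the graph. Here we ask how much of Theorem \ref{th1} follows just from regularity and the absence of short cycles. Neither property is enough alone, since $\chi_g(K_{d,d})\leq3$ and forests have $\chi_g\leq4$ \cite{FKKT}. The inequality $\chi_g\geq\chi$ is of no help, because the graph may be bipartite.

Our first result is a polynomial lower bound. It allows some irregularity and fairly large codegrees, and it places no restriction on the number of vertices. Let $\theta_1=0.3902\ldots$ be the root in $(0,1)$ of
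$$\theta\cdot\frac{2-\theta}{1-\theta}\,\ln\frac{2-\theta}{1-\theta}=1,
\qquad\text{and let}\qquad\theta_2=\frac1{2\ln2}=0.7213\ldots.$$

\begin{theorem}\label{th2}
Fix $\rho,\gamma\in(0,1]$ and $\e>0$, and let $d$ be sufficiently large. Suppose that all degrees of $G$ lie in $[\rho d,d]$ and that any two vertices have at most $d^{1-\gamma}$ common neighbors.
\begin{description}
\item[(a)] We have $\chi_g(G)\geq d^{\,\theta_1\rho\gamma-\e}$.
\item[(b)] If $G$ is bipartite then $\chi_g(G)\geq d^{\,\theta_2\rho\gamma-\e}$.
\end{description}
\end{theorem}

Thus, for large $d$, the $d$-dimensional hypercube and the incidence graph of any projective plane of order $d-1$ have game chromatic number at least $d^{0.72}$. We know of no earlier lower bound that is a power of $d$ and holds for all $d$-regular graphs of a given girth.

One might expect that the true order is always $d/\ln d$. Our second result shows that this fails by a power of $d$.

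\begin{theorem}\label{th3}
Fix $g\geq3$ and $\e>0$. For every sufficiently large $d$ there is a $d$-regular graph $G$ of girth greater than $g$ on which A wins with any number $k\geq d^{1/2+\e}$ of colors.
\end{theorem}

\begin{corollary}
Fix $g\geq5$, and let $f_g(d)$ be the least game chromatic number of a $d$-regular graph of girth at least $g$. For large $d$,
$$d^{0.39}\leq f_g(d)\leq d^{1/2+o(1)}.$$
\end{corollary}

We have not been able to close the gap between these exponents. We conjecture that $1/2$ is correct.

We will use the following standard estimates (see \cite{JLR}). If $X$ is a sum of independent indicator variables with mean $\mu$, then
\begin{align}
\Pr(|X-\mu|\geq\alpha\mu)&\leq2e^{-\alpha^2\mu/3},&&0\leq\alpha\leq1,\label{ch1}\\
\Pr(X\geq t)&\leq2^{-t},&&t\geq6\mu.\label{ch2}
\end{align}
Throughout, $n=|V|$ and $\ell=\ln d$, and asymptotic notation refers to $d\to\infty$. For a function $f$ and a set $Q$ we write $f(Q)=\sum_{z\in Q}f(z)$. Apart from this, the two sections below have independent notation.

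\subsection{Outline of the paper}
Section \ref{lower} proves Theorem \ref{th2} by giving a strategy for B. He tries to make each color illegal at almost every vertex. The danger is that A first makes a color illegal at all the neighbors of a vertex, which then keeps that color for good. B therefore keeps weights on his legal moves. As moves disappear he raises the weights of others, so that a typical neighborhood retains its total weight. Weights of this kind go back to Johansson's work on triangle-free graphs (see \cite{MR}), where the losses are random. Here A chooses her moves, and B anticipates them with a potential function in the manner of Erd\H{o}s and Selfridge \cite{ES}. He finds A's most damaging move, blocks it, and raises the weights that it would have destroyed.

Section \ref{upper} proves Theorem \ref{th3}. The graph is a random multipartite graph with a few small sets of auxiliary vertices. A tries to reserve a color for one part by making it illegal on the others. The auxiliary vertices make it unprofitable for B to keep all his replies in a single part. When he spreads them out, they destroy his own future moves as fast as A's moves do. This factor of two produces the exponent $1/2$.

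\section{Theorem \ref{th2}: the lower bound}\label{lower}
In case (a) let $\theta^*=\sigma=\theta_1$ and $S=T=V$. In case (b) let $\theta^*=\theta_2$ and $\sigma=0$, and let $S,T$ be the two sides of $G$, with $|T|\geq n/2$. Fix $0<\theta<\theta^*$. For a small constant $0<\eta<\min\{\gamma,1/2\}$ put
$$\beta=(1-\sigma)(1-\eta),\qquad m=1+\frac{1+\eta}{\beta}.$$
In both cases $\theta^*m\ln m\to1$ as $\eta\to0$. We can therefore take $\eta$ so small that $m\leq3$ and
\begin{equation}\label{par}
(1+2\eta)\theta\,m\ln m\leq1,\qquad\text{and, in case (a),}\quad(1+2\eta)\theta\leq\sigma.
\end{equation}
Let
$$\Lambda=d^{1-\gamma},\qquad P=d^{\gamma-\eta},\qquad D=(1+\eta)d,\qquad\lambda=\ell^7/d.$$
We write $\xi$ for any quantity of the form $O(d^{-\eta}\ell^{O(1)})$. The implied constants do not depend on $G$, $k$ or the position. For example, $\lambda\Lambda P\leq\xi$.

Since $\theta$ can be arbitrarily close to $\theta^*$ and $\eta$ arbitrarily small, it suffices to show that A has no winning strategy when
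\begin{equation}\label{kbound}
k\leq P^{\theta\rho}/1000.
\end{equation}
Suppose that she has one, and let her follow it. Then every uncolored vertex always has a legal color. After her first move we divide the game into {\em rounds}, each consisting of a move of B and the reply of A. Only the first $\lfloor n/10\rfloor$ rounds will be considered.

\subsection{Weights and tests}
A {\em point} is a pair $x=(v,c)\in V\times[k]$. It is {\em legal} if $v$ is uncolored and $c$ is legal at $v$. The {\em line} of $x$ is $N(x)=N(v)\times\{c\}$, and the {\em column} of $v$ is $\{v\}\times[k]$. Playing $x$ makes this line and this column illegal and affects no other point. Note that $z\in N(x)$ if and only if $x\in N(z)$. The lines of two distinct points share at most $\Lambda$ points, and a line meets a column at most once.

B keeps a weight $p_z$ on each point $z$. Before the first round, $p_z=1$ for the legal points of $S\times[k]$ and $p_z=0$ elsewhere. He also keeps a collection of {\em tests}. A test $\tau$ has a set of points $Q_\tau$, a function $\phi_\tau$ with $\phi_\tau(0)=0$, and a {\em value}
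$$F_\tau=\exp\Big(a_\tau+\sum_{z\in Q_\tau}\phi_\tau(p_z)\Big).$$
There are two kinds of test.
\begin{itemize}
\item A {\em target test} has $\phi_\tau(p)=-\frac{\theta}{d}\,p\ln\frac Pp$. After $t$ rounds it has $a_\tau=t\ell^2/n$.
\item A {\em capacity test} with capacity $b$ has $\phi_\tau(p)=\lambda p$ and $a_\tau=3\ell-\lambda b$. Its value is thus $d^3e^{\lambda(p(Q_\tau)-b)}$.
\end{itemize}
Both functions are $\lambda$-Lipschitz on $\{0\}\cup[1,6P]$.

Initially each legal point $x\in T\times[k]$ {\em owns} two tests on the set $N(x)$: a target test and a capacity test with capacity $D$. They are {\em discarded} when $x$ becomes illegal. Each uncolored vertex also has a capacity test on its column, with capacity $d/\ell^5$. This is discarded when the vertex is colored. Finally, B may {\em concede} a target test, which removes it from the collection. The potential is
$$\Phi=\sum_\tau F_\tau+\frac13\,(\text{number of tests conceded so far}),$$
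where the sum is over the current collection.

Before the first round each target test has value at most
$$\exp\Big(-\frac\theta d(\rho d-\Lambda-1)\ln P\Big)=(1+o(1))P^{-\theta\rho},$$
and each capacity test has value at most $d^3e^{-\ell^2/2}$. By \eqref{kbound},
\begin{equation}\label{start}
\Phi\leq n/100\qquad\text{before the first round.}
\end{equation}

The following properties hold initially, and they will hold after every round.
\begin{enumerate}[{\bf (Q1)}]
\item All weights lie in $\{0\}\cup[1,P]$, and only legal points of $S\times[k]$ have positive weight.
\item For each capacity test, $p(Q_\tau)$ is at most the capacity.
\item Each target test has value less than $1/3$.
\end{enumerate}
By Q1 and Q2, the total weight is at most $nd/\ell^5$, and $p(N(x))\leq D$ for every legal $x$. (In case (b) the line of a point of $S\times[k]$ has weight zero.) By Q1 and Q3, each target test has $p(Q_\tau)\geq d/\ell$.

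\subsection{B's strategy}
All quantities in this subsection refer to the start of a round. The {\em load} of a legal point $x$ is the total value of the tests $\tau$ with $x\in Q_\tau$. Playing $x$ discards all these tests. Let $x^*$ be a legal point of maximum load, and let $L$ be that load. For any nonnegative function $u$ supported on the legal points,
\begin{equation}\label{load}
\sum_\tau F_\tau\,u(Q_\tau)\leq L\sum_zu(z).
\end{equation}
The {\em influence} of a legal point $x$ is
$$I(x)=-\sum_{\tau\text{ not owned by }x}F_\tau\sum_{z\in Q_\tau\cap N(x)}\phi_\tau(p_z).$$
This is the first order effect on these tests of erasing the weights on $N(x)$. Let $s$ be a legal point of maximum influence.

\medskip\noindent{\bf Case 1: $I(s)\leq L/4$.} B plays $x^*$. For uniform notation, put $q_z=0$ for all $z$ and let $\cE$ be the empty event.

\medskip\noindent{\bf Case 2: $I(s)>L/4$.} By \eqref{load} we have $I(s)\leq\lambda L\,p(N(s))$, and so $p(N(s))\geq1/(4\lambda)$. Define a linear operator by
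$$(My)(z)=\frac\sigma D\,p_z\,y(N(z)).$$
If $y\geq0$ is supported on the legal points then so is $My$, and
$$\sum_z(My)(z)=\frac\sigma D\sum_xy(x)\,p(N(x))\leq\sigma\sum_xy(x).$$
Let $y_0$ be the multiple of $p\one_{N(s)}$ for which $y=\sum_{j\geq0}M^jy_0$ has total mass $1-\eta$. Then $y_0$ has mass at least $\beta$. Put $q_z=y(N(z))\leq1$. Since $y=y_0+My$,
\begin{equation}\label{ylow}
y(z)\geq\frac{p_z}{D}\big(\beta\one_{N(s)}(z)+\sigma q_z\big).
\end{equation}
B now moves at random. With probability $\eta$ he plays $x^*$, and the remaining probability is distributed according to $y$. Since $y(N(s))\geq\beta$, he can use an extra coin to define an event $\cE$ of probability exactly $\beta$ on which his move lies in $N(s)$. When $\cE$ occurs, $s$ becomes illegal.

\medskip
In either case let $x$ be B's move and $x'$ be A's reply. B updates his records in four steps.
\begin{enumerate}[{\bf Step 1.}]
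\item Multiply every $p_z$ by $1+q_z$. If $\cE$ occurred, also multiply the weights on $N(s)$ by $m$. Set the weights on $N(x)\cup N(x')$ to zero, and remove the tests discarded by the two moves.
\item Set the weights on the columns of the two newly colored vertices to zero.
\item Increase $a_\tau$ by $\ell^2/n$ for every target test.
\item Set all weights greater than $P$ to zero. Next, while some capacity test $\tau$ violates Q2, concede all target tests whose sets meet $Q_\tau$, and set the weights on $Q_\tau$ to zero. Finally, concede all target tests of value at least $1/3$.
\end{enumerate}
The weights stay in $\{0\}\cup[1,6P]$ during these steps, and Q1--Q3 hold at the end.

\begin{lemma}\label{spread}
In Case 2 we have $\sum_zp_zq_z\leq D$, and $q_z\leq\xi$ for all $z\neq s$. If $\omega(z)$ is the total value of the tests owned by $z$, then $\sum_zy(z)\omega(z)\leq\xi L$.
\end{lemma}
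\begin{proof}
First, $\sum_zp_zq_z=\sum_wy(w)p(N(w))\leq D$. Next, $y_0(z)\leq p_z/p(N(s))\leq4\lambda P$, and so $y(z)\leq4\lambda P+P/D$. For $z\neq s$ this gives
$$q_z=y_0(N(z))+\frac\sigma D\sum_wy(w)\,p(N(w)\cap N(z))\leq4\lambda P\Lambda+\frac{\Lambda P}{D}+y(z)\leq\xi,$$
where the term $y(z)$ accounts for $w=z$. Finally, every test owned by a point of $N(w)$ contains $w$, so $\omega(N(w))\leq L$ for legal $w$. Hence
$$\sum_zy(z)\omega(z)\leq4\lambda P\,\omega(N(s))+\frac PD\sum_wy(w)\,\omega(N(w))\leq\xi L.\qedhere$$
\end{proof}

\subsection{The change in the potential}
\begin{lemma}\label{drift}
The expected change of $\Phi$ in a round is at most zero.
\end{lemma}
\begin{proof}
Weights, values and influences again refer to the start of the round, and points of weight zero are left out of all sums over $z$. Let $\Gamma$ be the total value of the tests discarded in Step 1, and put
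\begin{align*}
\Sigma_1&=\sum_\tau F_\tau\sum_{z\in Q_\tau}q_zp_z\phi_\tau'(p_z),\\
\Sigma_2&=\sum_{\tau\text{ not owned by }s}F_\tau\sum_{z\in Q_\tau\cap N(s)}\big(\phi_\tau(mp_z)-\phi_\tau(p_z)\big).
\end{align*}
We claim that Step 1 multiplies the value of each surviving test by at most $1+\xi$, and that it changes $\Phi$ by an amount
\begin{equation}\label{lin}
\Delta\Phi\leq-(1-\xi)\Gamma+I(x)+I(x')+\Sigma_1+\one_{\cE}\Sigma_2+\xi L.
\end{equation}
The claim is justified after the rest of the proof.

In Case 1 we have $\Gamma\geq L$ and $\Sigma_1=0$. Both moves were legal at the start of the round, so $I(x)+I(x')\leq L/2$. Thus $\Delta\Phi\leq-L/3$.

Consider Case 2. Let $t_z$ be the total value of the target tests containing $z$. For a target test,
$$p\phi_\tau'(p)=\phi_\tau(p)+\frac\theta dp,\qquad\phi_\tau(mp)=m\phi_\tau(p)+\frac\theta dp\,m\ln m.$$
For a capacity test the same identities hold without their last terms. Substituting $q_z=\sum_{w\in N(z)}y(w)$ in $\Sigma_1$, we obtain
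\begin{align*}
\Sigma_1&\leq-\sum_wy(w)I(w)+\lambda D\sum_wy(w)\omega(w)+\frac\theta d\sum_zq_zp_zt_z,\\
\Sigma_2&\leq-(m-1)I(s)+\frac\theta d\,m\ln m\sum_{z\in N(s)}p_zt_z.
\end{align*}
The term involving $\omega$ is at most $\xi L$, by Lemma \ref{spread}. The choice of $s$ gives
$$\E\big(I(x)+I(x')\big)\leq\sum_wy(w)I(w)+(1+\eta)I(s).$$
Since $\beta(m-1)=1+\eta$, all the influences cancel when we take expectations in \eqref{lin}. This leaves
$$\E\,\Delta\Phi\leq-(1-\xi)\E\Gamma+\frac\theta d\sum_zp_zt_z\big(q_z+\beta m\ln m\,\one_{N(s)}(z)\big)+\xi L.$$
In case (b) we have $p_zq_z=0$ for all $z$, because $S$ is independent. So in both cases \eqref{par} and \eqref{ylow} bound the middle term by $\frac{1+\eta}{1+2\eta}\sum_zy(z)t_z$. On the other hand, $\Gamma$ is at least the load of B's move, and so
$$\E\Gamma\geq\eta L+\sum_zy(z)t_z.$$
It follows that the expected change in Step 1 is at most $-\eta L/2$. This bound also holds in Case 1.

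After Step 1 each of the two columns in Step 2 has weight at most $d/\ell^5+6P$. Erasing a weight $p$ raises the exponent of a target test by at most $\ell p/d$, and it does not raise any capacity test. By \eqref{load}, Step 2 adds $O(L/\ell^4)$ to $\Phi$.

At the start of the round every target test has $p(Q_\tau)\geq d/\ell$, while the total weight is at most $nd/\ell^5$. By \eqref{load} the target tests have total value at most $nL/\ell^4$. Steps 1 and 2 multiply each value by at most $1+o(1)$. Hence Step 3 adds $O(L/\ell^2)$.

Step 4 does not increase $\Phi$. Erasing a weight $p>P$ lowers the values, since $\phi_\tau(p)>0$ for both kinds of test. When a capacity test is repaired, its value falls from more than $d^3$ to less than $1$, no value rises, and at most $d^2$ tests are conceded. The last operation replaces values of at least $1/3$ by $1/3$.

The total expected change is therefore at most $-\eta L/2+O(L/\ell^2)\leq0$.

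\medskip\noindent{\bf Justifying \eqref{lin}:}
Let $X$ consist of $x$ and $x'$, together with $s$ if $\cE$ occurs. These points are distinct, and all tests that they own are discarded. Put $m_x=m_{x'}=0$, and put $m_s=m$ if $\cE$ occurs. Step 1 replaces $p_z$ by
$$p_z(1+q_z)\prod_{w\in X:\,z\in N(w)}m_w.$$
For every test define
$$\Delta_\tau=\sum_{z\in Q_\tau}q_zp_z\phi_\tau'(p_z)+\sum_{\substack{w\in X\\w\text{ does not own }\tau}}\ \sum_{z\in Q_\tau\cap N(w)}\big(\phi_\tau(m_wp_z)-\phi_\tau(p_z)\big).$$
Then
$$\sum_\tau F_\tau\Delta_\tau=I(x)+I(x')+\Sigma_1+\one_\cE\Sigma_2.$$
Each intersection $Q_\tau\cap N(w)$ above has at most $\Lambda$ points. With Lemma \ref{spread} this gives $|\Delta_\tau|=O(\lambda(\xi D+P+\Lambda P))\leq\xi$. Also, $\sum_\tau F_\tau|\Delta_\tau|=O(\lambda DL)$ by \eqref{load}.

Define $u(z)=p_z$ if $z=s$ or if $z$ lies on at least two of the lines $N(w)$, $w\in X$. For the other points put $u(z)=p_zq_z$ if $z$ lies on one of these lines, and $u(z)=p_zq_z^2$ if it lies on none. The exponent of a surviving test changes by $\Delta_\tau+O(\lambda u(Q_\tau))$. This follows from the Lipschitz bound for the first two types of point, and from Taylor's theorem with $|\phi_\tau''(p)|\leq1/(dp)$ for the third. By Lemma \ref{spread},
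$$\sum_zu(z)\leq P+3\Lambda P+3\xi D+\xi D\leq\xi d.$$
So each surviving exponent changes by at most $\xi$ in absolute value. Using \eqref{load} and the inequality $e^a-1\leq a+a^2$ for $|a|\leq1$, we see that the surviving tests gain at most
$$\sum_{\tau\text{ surviving}}F_\tau\Delta_\tau+\xi L\leq\sum_\tau F_\tau\Delta_\tau+\xi\Gamma+\xi L.$$
Subtracting $\Gamma$ gives \eqref{lin}.
\end{proof}

By Lemma \ref{drift}, in every round B has a choice for which $\Phi$ does not increase. Let him make such choices for $\lfloor n/10\rfloor$ rounds. A target test still present would then have value at least $\exp(\ell^2/11-2\ell)$, contrary to Q3. So every target test has been discarded or conceded.

At least $n/4$ vertices $v\in T$ are still uncolored, and each has a legal color $c$. The point $(v,c)$ has been legal throughout, so its target test was conceded. Thus $\Phi\geq n/12$, which contradicts \eqref{start}. Theorem \ref{th2} follows.\qed

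\section{Theorem \ref{th3}: the upper bound}\label{upper}
Fix an integer $K\geq100$ such that $\delta=1/K$ satisfies $12\delta\leq\e$. Implied constants may depend on $K$ and $g$. Put
$$r=2K^3,\qquad\nu=d^{5g},\qquad N=\left\lceil\frac{(1-\delta)d\nu}{r}\right\rceil,\qquad k_i=2\left\lceil d^{1/2+10\delta}\ell^{6i}\right\rceil.$$
The vertex set is a disjoint union of {\em blocks}. There are $r$ {\em main blocks} $V_1,\ldots,V_r$ of size $N$. For each $i\in[r]$ there are $r+1$ {\em auxiliary blocks of rank $i$}, each of size $k_{i+1}\nu$. We call them $S_{ij}$ (for $j\in[r]\setminus\{i\}$), $T_i$ and $T_i'$. Note that $n$ is even and that $n\leq d\nu$, so $\ln n=O(\ell)$.

Define a symmetric function $\kappa$ on pairs of blocks as follows.
\begin{itemize}
\item $\kappa(V_i,V_j)=1$ for $i\neq j$.
\item If $Y$ has rank $i$ and $j\neq i$ then $\kappa(Y,V_j)=1$, except that $\kappa(S_{ij},V_j)=K+1$.
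\item If $Y$ has rank greater than $i$ then $\kappa(T_i,Y)=K^3$ and $\kappa(T_i',Y)=K^2$.
\item All other values are zero.
\end{itemize}
When a vertex appears as an argument of $\kappa$, it stands for its block. Give each pair $uv$ of vertices an independent uniform label in $[0,1]$. Put $uv$ in the graph $G^-$ if its label is less than $\kappa(u,v)/\nu$, and in $G^+$ if its label is less than $(1+10\delta)\kappa(u,v)/\nu$. The union of $V_i$ and the blocks of rank $i$ is independent in $G^+$.

\begin{lemma}\label{exist}
W.h.p.\ there are a matching $F$ with at most $d^{g+1}$ edges and a $d$-regular graph $G$ of girth greater than $g$ such that $G^-\setminus F\subseteq G\subseteq G^+$.
\end{lemma}

We prove this in Section \ref{existence}, after showing that A wins on $G$.

\subsection{Structural properties}
Call a vertex set $C$ {\em small} if $|C|\leq\ell^2\nu$. The {\em level} of a block $Y$ with respect to $C$ is
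$$h_C(Y)=\frac1{\nu\ell}\sum_{v\in C}\kappa(v,Y).$$
Let $U_C(Y)$ be the set of vertices of $Y$ with no $G^+$-neighbor in $C$, and let $\mu_C(Y)$ be its expected size when $C$ is fixed. We say that $Y$ is {\em open} for $C$ if $C$ is small and $h_C(Y)\leq1/2+3\delta$. In that case
\begin{equation}\label{mu}
\mu_C(Y)\geq|Y|d^{-(1+11\delta)h_C(Y)}\geq|Y|d^{-1/2-9\delta}\geq d^\delta\nu.
\end{equation}
Put $t_0=d^{1/2+11\delta}\nu$ and $\psi=\ell d^{1/2+11\delta}$.

\begin{lemma}\label{struct}
W.h.p.\ the following hold for every block $Y$.
\begin{enumerate}[{\bf (P1)}]
\item If $C$ is small and $|Y|d^{-h_C(Y)}\leq\nu$, then at most $\ell^4\nu$ vertices of $Y$ have no $G^-$-neighbor in $C$.
\item Let $Y$ be open for $C$. Let $Z$ be a possibly empty set, disjoint from $C$, with $|Z|\leq\ell^5\nu$ and $\kappa(z,Y)\geq1$ for all $z\in Z$. Then at least $\mu_C(Y)/4$ vertices of $U_C(Y)$ have at least $\lfloor|Z|/\nu\rfloor$ neighbors in $Z$ in the graph $G^-$.
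\item Let $W\subseteq Y$ with $|W|\leq|Y|/100$. Any family of disjoint sets $C$, for each of which $Y$ is open and $|U_C(Y)\cap W|>\mu_C(Y)/8$, has at most $|W|/(\ell^3\nu)$ members.
\item If $Y$ is open for each of the disjoint sets $C_1,\ldots,C_j$ and $j\geq d^{1/2+10\delta}$, then all but at most $j\ell^4\nu$ vertices of $Y$ lie in $U_{C_1}(Y)\cup\cdots\cup U_{C_j}(Y)$.
\item Every set of $s\leq2t_0$ vertices spans at most $\psi s$ edges of $G^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $\exp(O(\ell^3\nu))$ small sets. A block contains no edges, so its vertices choose their neighbors independently. Their neighborhoods in disjoint sets are also independent.

In P1 the expected number of such vertices is at most $\nu$. By \eqref{ch2}, a fixed $C$ fails with probability at most $2^{-\ell^4\nu}$.

A binomial variable is at least the integer part of its mean with probability at least $1/2$. So in P2 the expected number of suitable vertices is at least $\mu_C(Y)/2$. By \eqref{ch1} and \eqref{mu}, each of the $\exp(O(\ell^6\nu))$ pairs $C,Z$ fails with probability $\exp(-\Omega(d^\delta\nu))$.

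If P3 fails with a family of size $j\geq1$, then $|W|<j\ell^3\nu$. There are $\exp(O(j\ell^4\nu))$ choices for $W$ and the family. By \eqref{ch2} and \eqref{mu}, each has probability at most $2^{-jd^\delta\nu/8}$.

In P4 the expected number of exceptions is at most $|Y|e^{-d^\delta}<1$, by \eqref{mu}. Each of the $\exp(O(j\ell^3\nu))$ families fails with probability at most $2^{-j\ell^4\nu}$.

In P5 the expected number of edges is at most $K^3s^2/\nu\leq\psi s/6$. Each of the at most $n^s$ sets fails with probability at most $2^{-\psi s}$.

In every case the sum of the failure probabilities is $o(1)$.
\end{proof}

\subsection{The winning strategy}
Fix graphs satisfying Lemmas \ref{exist} and \ref{struct}, and let $k\geq d^{1/2+12\delta}$. Call a vertex {\em safe} if it is colored, or if it has a legal color that is legal at none of its uncolored neighbors. A safe vertex stays safe. We show that A can make every vertex safe within the first $t_0$ moves of the game. After that she wins by playing arbitrarily.

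Every $\lceil\ell\rceil$-th turn of A is a {\em guard turn}, on which she colors an uncolored vertex with as many colored neighbors as possible. Her other turns are {\em ordinary}. The next lemma adapts the backward counting argument in \cite[Section 3]{BFS}.

\begin{lemma}\label{guard}
During the first $t_0$ moves, every uncolored vertex has $O(\ell^2\psi)=o(k)$ colored neighbors.
\end{lemma}
\begin{proof}
Let $R=2\lceil\ell\rceil$. Suppose that at some time an uncolored vertex $v$ has $a_0$ colored neighbors. Going backwards from that time, cut the preceding moves into intervals $J_1,J_2,\ldots$, where $J_j$ has $2^jR$ moves. The interval containing the first move of the game may be incomplete. Let $A_0=\{v\}$. For a complete interval $J_j$, let $A_j$ consist of the $2^j$ vertices colored on its guard turns, and let $a_j$ be their average number of colored neighbors at the start of $J_j$.

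The set $A_j$, together with the vertices colored in $J_{j+1}$, has at most $3R2^j$ elements. By P5 it spans at most $3R\psi2^j$ edges. So at the start of $J_{j+1}$ some vertex of $A_j$ already has at least $a_j-3R\psi$ colored neighbors. This vertex is uncolored throughout $J_{j+1}$. If $J_{j+1}$ is complete, each vertex of $A_{j+1}$ therefore has at least that many colored neighbors when it is chosen. The same edge bound now gives $a_{j+1}\geq a_j-6R\psi$.

There are $O(\ell)$ intervals, and nothing is colored at the start of the game. Hence $a_0=O(\ell R\psi)$.
\end{proof}

A plays in phases $1,\ldots,r$. In phase $i$ she makes $V_i$ safe and colors all the blocks of rank $i$. We assume inductively that phase $i$ starts after $O(k_i\nu)$ moves, with all blocks of lower rank completely colored.

The phase begins with $k_i$ {\em campaigns}. For each campaign A selects a color $c$ that she has not selected before and that appears on at most $\nu$ vertices. Such a color exists because $t_0/\nu+k_1+\cdots+k_r<k$. On guard turns during the campaign she uses colors other than $c$, as Lemma \ref{guard} permits. Let $C$ denote the current set of vertices of color $c$. Levels and openness will refer to $C$. All levels are $o(1)$ when the campaign starts. It will last $O(\ell\nu)$ moves, so $C$ remains small.

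Call $V_i$ and the blocks of rank $i$ the {\em home blocks}. To {\em play in} a block is to give $c$ to one of its vertices. A plays only in home blocks, and so she never raises the level of a home block. She {\em abandons} the campaign as soon as there is an open home block $Y$ for which more than $\mu_C(Y)/8$ vertices of $U_C(Y)$ are colored. Until then P2 lets her play in any open home block.

She will twice use the following procedure, which we call a {\em sweep}. Suppose that $h_C(V_i)\leq1/2+2\delta$. Take some blocks $Y$ with $\kappa(Y,V_i)\geq1$ and $|Y|d^{-h_C(Y)}\leq\nu$, and let $Z$ be the current set of their uncolored vertices at which $c$ is legal. By P1, initially $|Z|\leq O(\ell^4\nu)+2|F|=O(\ell^4\nu)$. While $|Z|\geq4\nu$, A plays in $V_i$ at a vertex with at least
$$\lfloor|Z|/\nu\rfloor-1\geq|Z|/(2\nu)$$
neighbors in $Z$. Such a vertex exists by P2, since $F$ is a matching. She then colors what remains of $Z$ with colors other than $c$. A sweep takes $O(\nu\ln\ell)$ moves. It therefore raises all levels by $o(1)$, and $V_i$ stays open. Afterwards $c$ can never again be used in the swept blocks.

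A campaign has four stages, carried out on ordinary turns.

\medskip\noindent{\bf Stage 1.} A plays $\lceil0.35\nu\ell/K^3\rceil$ times in $T_i$, and then $\lceil0.35\nu\ell/K^2\rceil$ times in $T_i'$.

In each part B makes $1+o(1)$ times as many moves. He cannot move in a block of lower rank. In units of $1/(\nu\ell)$, one of his moves thus adds at most $K^3$ to the level of $T_i$, at most $K^2$ to that of $T_i'$, and at most $K+1$ to that of any other home block. So $T_i$ and $T_i'$ have level at most $0.4$ while A is using them, and the other home blocks end the stage with level at most $\delta/2$.

\medskip\noindent{\bf Stage 2.} Each block of rank greater than $i$ now has level at least $0.7$ and size at most $d^{0.61}\nu$. A sweeps all these blocks.

\medskip\noindent{\bf Stage 3.} This stage lasts until every $V_j$ with $j\neq i$ has level at least $1$. An {\em attack on $j$} is a move of B in this stage that gives $c$ to a vertex of $V_j$, where $j\neq i$, and is followed by an ordinary turn. Let $y_j\nu\ell$ be the number of attacks on $j$ so far, and let $y=\sum_jy_j$. A answers an attack on $j$ by playing in $S_{ij}$ if, with that attack counted,
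\begin{equation}\label{rule}
y+Ky_j\leq1/2.
\end{equation}
On all other ordinary turns she plays in $V_i$.

Each of these moves raises the level of every $V_j$, $j\neq i$, by at least $1/(\nu\ell)$. So the stage lasts $O(\ell\nu)$ moves. Only $O(\nu)$ moves of B precede guard turns, and they contribute $o(1)$ to the levels. Hence
$$h_C(S_{ij})\leq\delta+y+Ky_j,\qquad h_C(V_i)\leq\delta+y.$$
In particular, $S_{ij}$ is open whenever A needs it. We claim that the stage ends before $y$ reaches $1/2+\delta$, so that $V_i$ also stays open.

Let $f_j\nu\ell$ be the number of times A has played in $S_{ij}$. By \eqref{rule}, $f_j\leq\delta/2$. Just after she answers an attack, the attacks and their answers give
$$h_C(V_j)\geq(y-y_j)+y+Kf_j\qquad\text{for every }j\neq i.$$
If $f_j=y_j$, this is at least $2y$. Otherwise let $y'$ be the value of $y$ at the first attack on $j$ for which \eqref{rule} failed. Then
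$$y'+Kf_j\geq1/2-o(1),\qquad y_j-f_j\leq y-y'+o(1),$$
and therefore
$$h_C(V_j)\geq y+y'+Kf_j-f_j-o(1)\geq y+\frac12-\frac\delta2-o(1).$$
In both cases the level exceeds $1$ once $y\geq1/2+0.9\delta$. This proves the claim.

\medskip\noindent{\bf Stage 4.} We now have $h_C(V_i)\leq1/2+2\delta$. Since $N\leq d\nu$, A can sweep all the blocks $V_j$ with $j\neq i$.

\medskip
If the campaign is completed, then $V_i$ is open for the final set $C$, and $c$ is not legal at any uncolored neighbor of $V_i$. Every vertex of $U_C(V_i)$ is then safe.

After the $k_i$ campaigns only $O(k_i\ell\nu)$ vertices have been colored, which is less than $1/100$ of the size of any home block. The sets $C$ from different campaigns are disjoint. Apply P3 to each home block, with $W$ the set of its vertices that are now colored. It shows that only $O(k_i/\ell^2)$ campaigns were abandoned. So at least $k_i/2$ were completed, and by P4 all but $k_i\ell^4\nu$ vertices of $V_i$ are safe.

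A ends the phase by coloring these exceptions and the remaining vertices of rank $i$, which Lemma \ref{guard} allows. This takes $O(k_{i+1}\nu)$ moves, as the induction requires. All $r$ phases together take $O(k_{r+1}\nu)=o(t_0)$ moves, and after them every vertex is safe.

\subsection{Proof of Lemma \ref{exist}}\label{existence}
All edge probabilities are $O(1/\nu)$, and $n\leq d\nu$. So the expected number of cycles of length at most $g$ in $G^+$ is $O(d^g)$. The expected number of subgraphs with at most $2g$ vertices and more edges than vertices is $O(d^{2g}/\nu)=o(1)$. Thus w.h.p.\ there are at most $d^{g+1}$ such cycles and they are vertex-disjoint. Let $F$ contain one edge from each.

We start from $G^-\setminus F$ and add edges of $H=G^+\setminus(G^-\cup F)$. The {\em deficiency} of a vertex is $d$ minus its current degree. Let
$$X_1=V_1\cup\cdots\cup V_{r/2},\qquad X_2=V_{r/2+1}\cup\cdots\cup V_r.$$
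By \eqref{ch1}, the following hold w.h.p.\ before any edges are added.
\begin{itemize}
\item Every deficiency lies between $0.9\delta d$ and $1.1\delta d$.
\item Every vertex of a main block has deficiency $(\delta+(1-\delta)/r+o(1))d$, and has $o(d)$ auxiliary neighbors in $G^+$.
\item Every auxiliary vertex has at least $4\delta d$ neighbors in $H$ in each of $X_1,X_2$. Its numbers of $G^-$-neighbors in $X_1$ and $X_2$ differ by at most $\delta^2d$.
\item The numbers of edges of $G^-$ inside $X_1$ and inside $X_2$ differ by $o(d\nu)$.
\end{itemize}
Let $n'\geq\nu$ be the number of auxiliary vertices. The total deficiencies of $X_1$ and $X_2$ differ by at most $2\delta^2dn'$, while the auxiliary vertices have total deficiency at least $0.9\delta dn'$.

Raise the degree of each auxiliary vertex to $d$ with edges of $H$ to $X_1\cup X_2$. We may send any number of its new edges to either side. Sending all the new edges to $X_1$, and sending them all to $X_2$, give opposite signs for the difference between the total deficiencies of the two sides. Moving one edge changes this difference by $2$, and the difference is even because $n$ is even. So we can make it zero. The remaining deficiencies $f(v)$ then satisfy $f(X_1)=f(X_2)$, and on $X_1\cup X_2$ they are equal up to a factor $1+o(1)$.

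We finish with Ore's theorem \cite{Ore}. It states that if $f(X_1)=f(X_2)$, then a bipartite graph with sides $X_1,X_2$ has a spanning subgraph with degrees $f$ if and only if
\begin{equation}\label{ore}
e(A,B)\geq f(A)+f(B)-f(X_2)\qquad\text{for all }A\subseteq X_1,\ B\subseteq X_2.
\end{equation}
We check this for the edges of $H$ between $X_1$ and $X_2$. By symmetry assume that $1\leq a=|A|\leq|B|$. The right side of \eqref{ore} is $f(A)-f(X_2\setminus B)$, which is negative unless $|X_2\setminus B|<2a$. There are at most $n^{3a}$ remaining pairs for each $a$, and they all have $|B|\geq|X_2|/3$. For such a pair the expected number of edges of $G^+\setminus G^-$ between $A$ and $B$ is at least $1.6\delta da$. By \eqref{ch1} there are at least $1.2\delta da$ of them, except with probability $e^{-\Omega(da)}$. So w.h.p.\ this holds for all these pairs. At most $a$ of the edges lie in $F$, and $f(A)\leq1.1\delta da$, so \eqref{ore} holds.

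Adding the subgraph given by Ore's theorem produces a $d$-regular graph $G\subseteq G^+\setminus F$, which has girth greater than $g$. This proves Lemma \ref{exist}, and with it Theorem \ref{th3}.\qed

\end{document}
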